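\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[DIV=12]{typearea}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title[Symmetry in perturbed $\beta$-corners]{Parameter symmetry in perturbed $\beta$-corners process and sticky reflected Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The perturbed $\beta$-corners process is a random interlacing array which for $\beta=1,2,4$ consists of the eigenvalues of the corners of a Gaussian matrix plus $\mathrm{diag}(\mathbf a)$. For every $\beta>0$ we construct an explicit monotone map of one level which exchanges two neighbouring parameters $a_k,a_{k+1}$. This extends a theorem of Petrov and Tikhonov for $\beta=2$ and answers a question of Petrov and Xu. We also show that one-sided jump operators, such as the exponential jumps of the case $\beta=2$, exist on all levels if and only if $\beta\le2$.

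For $\beta=2$ we solve both open problems of Petrov and Tikhonov. We couple whole trajectories of reflected drifted Brownian motions by a sticky interaction, and we construct the limiting dynamics which shifts the unperturbed GUE corners process.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Couplings for perturbed $\beta$-corners process}

Add a fixed diagonal matrix $\mathrm{diag}(a_1,a_2,\ldots)$ to a GOE, GUE or GSE matrix, and record the eigenvalues $\lambda^k=(\lambda^k_1\ge\dots\ge\lambda^k_k)$ of each $k\times k$ corner. The law of this interlacing array extends from $\beta=1,2,4$ to all $\beta>0$, and is called the \emph{perturbed $\beta$-corners process} \cite{PX}. We denote it by $\mathbf M_{\mathbf a}$, suppressing $\beta$ and a variance parameter $t>0$ (see Section~\ref{sec:prelim}). The law of $\lambda^N$ is symmetric in $a_1,\ldots,a_N$, but the law of the array is not.

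For $\beta=2$, Petrov and Tikhonov \cite{PT} proved that if $a_k>a_{k+1}$, then these two parameters can be exchanged by moving the particles of level $k$ to the left. Their proof uses the conditional independence of these particles, which fails for $\beta\ne2$. Whether the symmetry extends to general $\beta$ is listed as unknown by Petrov and Xu \cite[Section 1.3]{PX}. The main goal of this paper is to \textbf{extend it to all $\beta>0$}.

\medskip

Put $\theta=\beta/2$, $|x|=\sum_i x_i$ and $\mathsf V(x)=\prod_{i<j}(x_i-x_j)$. Fix a level $k$. Given the other levels, $x=\lambda^k$ ranges over the box $\prod_{i}(c_i,d_i)$, where
\begin{equation*}
c_i=c^k_i=\lambda^{k+1}_{i+1}\vee\lambda^{k-1}_i,\qquad d_i=\lambda^{k+1}_i\wedge\lambda^{k-1}_{i-1}
\end{equation*}
(undefined entries are omitted). Almost surely $d_1>c_1>d_2>\dots>d_k>c_k$. Set
\begin{equation*}
U(z)=\prod_{j=1}^k(z-c_j)(z-d_j),\qquad P(z)=\prod_{j=1}^k(z-x_j),\qquad S=2|x|-|c|-|d|.
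\end{equation*}
The conditional density of $x$ is proportional to
\begin{equation}\label{eq:m}
m_\alpha(x)=e^{\alpha S/2}\,\mathsf V(x)^{2-2\theta}\prod_{i=1}^k|U(x_i)|^{\theta-1},\qquad\alpha=a_k-a_{k+1}.
\end{equation}
A \emph{swap operator} with parameter $\alpha>0$ is a Markov kernel $K(x,dy)$ on the box, depending measurably on $(c,d)$, which sends $m_\alpha(x)\,dx$ to $m_{-\alpha}(y)\,dy$ for almost all $(c,d)$. Such an operator exchanges $a_k$ and $a_{k+1}$ in $\mathbf M_{\mathbf a}$ (Proposition~\ref{prop:gibbs}). It is \emph{monotone} if $y_i\le x_i$ for all $i$. Monotonicity is the essential requirement, since otherwise one could resample the level afresh. Define
\begin{equation}\label{eq:vF}
v_i(x)=-\frac{U(x_i)}{P'(x_i)^2}>0,\qquad F(z)=\sum_{n\ge0}\frac{z^n}{n!\,\theta(\theta+1)\cdots(\theta+n-1)}.
\end{equation}

\begin{theorem}[Proved in Section~\ref{sec:flow}]\label{thm:flow}
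Let $\beta>0$ and $\alpha>0$. Let $\Phi^\alpha(x)$ be the value at $s=-\alpha$ of the solution of
\begin{equation}\label{eq:flow}
\frac{dx_i}{ds}=\frac{v_i}{2}\,\frac{F'}{F}\Bigl(\frac{\alpha^2-s^2}{4}\,v_i\Bigr),\qquad i=1,\ldots,k,
\end{equation}
which equals $x$ at $s=\alpha$. Then $\Phi^\alpha$ is a diffeomorphism of the box, moves every particle to the left, and sends $m_\alpha\,dx$ to $m_{-\alpha}\,dx$. Hence, if $\alpha=a_k-a_{k+1}$, applying $\Phi^\alpha$ to level $k$ turns $\mathbf M_{(\ldots,a_k,a_{k+1},\ldots)}$ into $\mathbf M_{(\ldots,a_{k+1},a_k,\ldots)}$.
\end{theorem}

The opposite swap is performed by the inverse map, so swapping twice restores the array itself, and not only its law.

\subsection{One-sided jumps}

The swap operator of \cite{PT} for $\beta=2$ is
\begin{equation}\label{eq:PT}
x_i\mapsto c_i+\mathscr E^i_\alpha\wedge(x_i-c_i),
\end{equation}
where the $\mathscr E^i_\alpha$ are independent exponential variables of rate $\alpha$. Unlike $\Phi^\alpha$, it does not involve the right endpoints. Call a monotone swap operator \emph{one-sided} if it does not depend on $d$. We determine exactly when such an operator exists.

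\begin{theorem}[Proved in Section~\ref{sec:jumps}]\label{thm:onesided}
Let $\alpha>0$. A one-sided swap operator at level $k$ exists if and only if $\beta\le2$ or $k=1$. It is then unique up to null sets, and is the time $\alpha$ transition kernel of the jump process \eqref{eq:generator}, whose total jump rate is $|x|-|c|$.
\end{theorem}

In particular, the jumps \eqref{eq:PT} have a GOE analogue and no GSE analogue.

\subsection{Perturbation by an arithmetic progression}

A \emph{sweep} with parameter $\alpha>0$ is the successive application, for $k=1,2,\ldots$, of a swap operator with parameter $k\alpha$ at level $k$. Theorem~\ref{thm:flow} extends the shift theorem of \cite{PT} to all $\beta$.

\begin{theorem}[Proved in Section~\ref{sub:shift}]\label{thm:shift}
Let $\beta>0$ and $a_j=-(j-1)\alpha$. A sweep, for example by the maps $\Phi^{k\alpha}$, turns $\mathbf M_{\mathbf a}$ into its translate by $-\alpha t$.
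\end{theorem}

\subsection{Shifting of reflected Brownian motions}

For paths $W,B$ starting at $0$, the reflection of $B$ down off $W$ is
\begin{equation*}
\Gamma_W(B)(t)=\inf_{0\le s\le t}\bigl(W(s)+B(t)-B(s)\bigr),
\end{equation*}
and we put $\Gamma_{+\infty}(B)=B$. The \emph{reflected system with drifts $\mathbf a$} is given by $X_0=+\infty$ and $X_k=\Gamma_{X_{k-1}}(W_k)$, where the $W_k$ are independent Brownian motions with drifts $a_k$. At a fixed time $t$ it has the law of the left edge $(\lambda^k_k)_{k\ge1}$ of $\mathbf M_{\mathbf a}$ with $\beta=2$ \cite{War,FF}. The first open problem of \cite[Section 1.3]{PT} asks for a version of the shift theorem for whole trajectories. It is suggested there, following Warren, that the first particle and its image should differ by a sticky Brownian motion.

\begin{theorem}[Proved in Section~\ref{sec:BM}]\label{thm:BM}
Assume that $\alpha_k:=a_1-a_{k+1}>0$ for all $k\ge1$. The reflected systems $X$ with drifts $(a_1,a_2,\ldots)$ and $X'$ with drifts $(a_2,a_3,\ldots)$ can be coupled so that:
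\begin{enumerate}
\item $X_{k+1}\le X'_k\le X_k$ for all $k$ and at all times.
\item For each $t$, given $X|_{[0,t]}$, the sequence $(X'_k(t))_{k\ge1}$ has the law of
\begin{equation*}
\bigl(X_{k+1}(t)+\mathscr E_{\alpha_k}\wedge(X_k(t)-X_{k+1}(t))\bigr)_{k\ge1},
\end{equation*}
with independent exponential variables of rates $\alpha_k$.
\item In a common filtration there are Brownian motions $B_k,B'_k$ with drifts $a_1,a_{k+1}$, with zero covariations between different indices $k$, such that (with $X_0'=+\infty$)
\begin{equation*}
X_k=\Gamma_{X'_{k-1}}(B_k),\qquad X'_k=\Gamma_{X'_{k-1}}(B'_k),\qquad d\langle B_k,B'_k\rangle_t=\mathbf 1_{X_k(t)=X'_k(t)}\,dt.
\end{equation*}
\end{enumerate}
\end{theorem}

For $a_j=-(j-1)\alpha$, the process $X'$ has the law of $(X_k(t)-\alpha t)_{k\ge1,\,t\ge0}$. So the conditional law of $X'$ given $X$ is the required Markov operator on trajectories, and by (2) the coupling reduces to the exponential jumps at every fixed time. By (3), $Z=X_1-X_1'\ge0$ solves $dZ=\alpha\,dt+\sqrt2\,\mathbf 1_{Z>0}\,dW$ for a standard Brownian motion $W$. This is the sticky Brownian motion with drift $\alpha$ (cf.\ \cite{SS}).

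\subsection{Unperturbed case}

Let $\beta=2$, and let $\mathbb S^\alpha$ be the sweep by the jumps \eqref{eq:PT}. The second open problem of \cite[Section 1.5]{PT} asks for a limit as $\alpha\searrow0$. The candidate proposed there is a Hammersley process with rates growing in $k$, and the difficulty is that it makes infinitely many jumps in finite time. Let $\mathcal X$ be the set of infinite interlacing arrays with $\lambda^L_L/L\to0$ as $L\to\infty$.

\begin{theorem}[Proved in Section~\ref{sec:limit}]\label{thm:limit}
The dynamics in which each $\lambda^k_i$ jumps at rate $k(\lambda^k_i-c^k_i)$ to a uniform point of $(c^k_i,\lambda^k_i)$ is a well-defined Markov process on $\mathcal X$. Its time $\tau$ transition kernel is the weak limit of $(\mathbb S^\alpha)^{\lfloor\tau/\alpha\rfloor}$ as $\alpha\searrow0$. It turns the GUE corners process $\mathbf M_{\mathbf 0}$ into its translate by $-t\tau$.
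\end{theorem}

The left edge is autonomous under this dynamics. Hence the theorem also covers driftless reflected Brownian motions at a fixed time.

For general $\beta$ we prove less: the sweeps by the maps $\Phi^{k\alpha}$ converge along subsequences to solutions of an infinite system of ODEs which performs the same shift (Proposition~\ref{prop:ode}). We do not prove uniqueness for that system. Nor do we prove uniqueness in law for the equations in Theorem~\ref{thm:BM}(3).

\subsection{Related models}

Swap operators for discrete systems were introduced in \cite{PS1,Pet}. Petrov and Saenz \cite{PS2} extended them to trajectories of TASEP and left Brownian limits for future work. The lattice coupling in Section~\ref{sec:BM} is a version of theirs; our contribution there is its Brownian limit. Section~\ref{sec:limit} uses the graphical construction of the Hammersley process \cite{AD}. A dynamics of the same kind on interlacing arrays, with homogeneous rates, was studied by Toninelli \cite{Ton}.

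The equality $\int m_\alpha=\int m_{-\alpha}$ is known. It reflects the symmetry of multivariate Bessel functions, or the commutativity of Baxter operators for the Calogero--Moser system (cf.\ \cite{Hal}); Theorem~\ref{thm:flow} gives a proof by a change of variables. For $\beta\le2$ the density \eqref{eq:m} is log-supermodular, so a non-explicit monotone coupling could be obtained from FKG-type inequalities \cite{Hol}. This argument is not available for $\beta>2$. Section~\ref{sec:jumps} uses the Calogero--Moser integrals written as sums over matchings, a form going back to \cite{SK}, and the classical recursion for ratios of matching polynomials \cite{God,Vie}.

\section{Perturbed $\beta$-corners process}\label{sec:prelim}

This section recalls the model and reduces parameter swaps to the densities \eqref{eq:m}.

\subsection{Definition and joint density}

Take independent random variables $\eta_k$, normal with mean $ta_k$ and variance $t$, and $\xi_{k,i}$, gamma with shape $\theta$ and scale $t$. Define $\lambda^k$ recursively as the roots of
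\begin{equation}\label{eq:rec}
z-\eta_k-\sum_{i=1}^{k-1}\frac{\xi_{k,i}}{z-\lambda^{k-1}_i}=0.
\end{equation}
The law of the resulting array is $\mathbf M_{\mathbf a}$. For $\beta=1,2,4$, this is the eigenvalue equation for the corners of a Gaussian matrix plus $t\,\mathrm{diag}(\mathbf a)$. A standard change of variables (\cite{FR}, \cite[Section 2]{PX}) gives the density of the first $N$ levels on the set of interlacing arrays:
\begin{equation}\label{eq:joint}
\begin{split}
\mathrm{const}&\times\mathsf V(\lambda^N)\prod_{i=1}^Ne^{-ta_i^2/2-(\lambda^N_i)^2/(2t)}\\
&\times\prod_{k=1}^Ne^{a_k(|\lambda^k|-|\lambda^{k-1}|)}\prod_{k=1}^{N-1}\Bigl(\mathsf V(\lambda^k)^{2-2\theta}\prod_{i,j}|\lambda^k_i-\lambda^{k+1}_j|^{\theta-1}\Bigr).
\end{split}
\end{equation}
Here $|\lambda^0|=0$, and the constant does not depend on $\mathbf a$. For $\mathbf a=\mathbf 0$ this is the $\beta$-corners process of \cite{GS}.

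\subsection{Gibbs measures}

Call a measure on infinite arrays \emph{$\mathbf a$-Gibbs} if for each $N$ the entries of $\lambda^N$ are almost surely distinct and, given $\lambda^N$, the lower levels have density proportional to the second line of \eqref{eq:joint}. Let $\mathbf a^{(k)}$ be the sequence $\mathbf a$ with $a_k$ and $a_{k+1}$ exchanged.

\begin{proposition}\label{prop:gibbs}
Let $\alpha=a_k-a_{k+1}>0$. A swap operator with parameter $\alpha$ at level $k$ turns $\mathbf M_{\mathbf a}$ into $\mathbf M_{\mathbf a^{(k)}}$, and turns every $\mathbf a$-Gibbs measure into an $\mathbf a^{(k)}$-Gibbs measure.
\end{proposition}

\begin{proof}
The $2k$ numbers $c_i,d_i$ are the entries of $\lambda^{k-1}$ and $\lambda^{k+1}$, and
\begin{equation*}
a_k(|\lambda^k|-|\lambda^{k-1}|)+a_{k+1}(|\lambda^{k+1}|-|\lambda^k|)=\frac{\alpha S}2+\frac{a_k+a_{k+1}}2\bigl(|\lambda^{k+1}|-|\lambda^{k-1}|\bigr).
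\end{equation*}
So for $N\ge k+2$, both \eqref{eq:joint} and its second line equal $m_\alpha(\lambda^k)$ times a factor which is free of $\lambda^k$ and symmetric in $a_k,a_{k+1}$. The operator replaces $m_\alpha$ by $m_{-\alpha}$, which gives the claim for these $N$. The claim for smaller $N$ follows by integration.
\end{proof}

Conversely, the same factorization shows that a kernel depending only on $x,c,d$ which turns $\mathbf M_{\mathbf a}$ into $\mathbf M_{\mathbf a^{(k)}}$ is a swap operator.

\subsection{Global shift}\label{sub:shift}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
By Proposition~\ref{prop:gibbs} and induction, after the first $n$ swaps the parameters are $(a_2,\ldots,a_{n+1},a_1,a_{n+2},\ldots)$. Indeed, at level $k$ the two parameters to be exchanged differ by $a_1-a_{k+1}=k\alpha$. Later swaps do not touch the first $n$ levels. So the sweep produces $\mathbf M_{(a_2,a_3,\ldots)}$, and $a_{j+1}=a_j-\alpha$. By \eqref{eq:rec}, subtracting $\alpha t$ from every $\eta_k$ translates the array by $-\alpha t$.
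\end{proof}

\section{Swap operators via a monotone flow}\label{sec:flow}

In this section we prove Theorem~\ref{thm:flow}. Write $\partial_i=\partial/\partial x_i$.

\begin{lemma}\label{lem:v}
Inside the box we have
\begin{equation*}
\partial_i(m_sv_i)=m_s\,(sv_i+\theta\,\partial_iv_i),\qquad\partial_iv_j=\frac{2v_j}{x_j-x_i}\quad(i\ne j),\qquad\sum_i\partial_iv_i=-S.
\end{equation*}
\end{lemma}

\begin{proof}
As a function of $x_i$ alone, $m_s$ is proportional to $e^{sx_i}v_i^{\theta-1}$, and $v_j$ is proportional to $(x_j-x_i)^{-2}$. This gives the first two identities. The residue of $U(z)/P(z)^2$ at its double pole $x_i$ is $-\partial_iv_i$. Since $U(z)/P(z)^2=1+S/z+O(z^{-2})$ at infinity, the residues sum to $S$.
\end{proof}

We connect $m_\alpha$ to $m_{-\alpha}$ by the densities
\begin{equation*}
\rho_s(x)=m_s(x)\prod_{i=1}^kF(\kappa v_i),\qquad\kappa=\frac{\alpha^2-s^2}4,\qquad-\alpha\le s\le\alpha.
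\end{equation*}
Let $w_i(s,x)$ be the right-hand side of \eqref{eq:flow}.

\begin{proposition}\label{prop:cont}
Inside the box, $\partial_s\rho_s+\sum_i\partial_i(\rho_sw_i)=0$.
\end{proposition}

\begin{proof}
Put $\Psi=\prod_jF(\kappa v_j)$. Let $\Psi_i$ be this product with $F$ replaced by $F'$ in the $i$-th factor, and let $\Psi_{ij}$, $i\ne j$, have $F'$ in both the $i$-th and the $j$-th factors. Since $d\kappa/ds=-s/2$,
\begin{equation*}
\frac{2\,\partial_s\rho_s}{m_s}=S\Psi-s\sum_iv_i\Psi_i.
\end{equation*}
Next, $2\rho_sw_i=m_sv_i\Psi_i$. By Lemma~\ref{lem:v},
\begin{equation*}
\begin{split}
\frac{2}{m_s}\sum_i\partial_i(\rho_sw_i)={}&s\sum_iv_i\Psi_i+\sum_i(\partial_iv_i)\bigl(\theta F'(\kappa v_i)+\kappa v_iF''(\kappa v_i)\bigr)\prod_{j\ne i}F(\kappa v_j)\\
&+\kappa\sum_{i\ne j}\frac{2v_iv_j}{x_j-x_i}\,\Psi_{ij}.
\end{split}
\end{equation*}
The last sum vanishes by antisymmetry. The series \eqref{eq:vF} satisfies $zF''+\theta F'=F$, so the middle sum equals $\Psi\sum_i\partial_iv_i=-S\Psi$. The two displayed expressions therefore add up to zero.
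\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The closed intervals $[c_i,d_i]$ are disjoint, so $w$ is smooth on the closed box. The component $w_i$ is positive inside and vanishes on the faces $x_i=c_i$ and $x_i=d_i$. Hence the flow $\phi_s$ of \eqref{eq:flow}, with $\phi_\alpha=\mathrm{id}$, consists of diffeomorphisms of the open box, and every coordinate decreases as $s$ decreases. By Proposition~\ref{prop:cont} and Liouville's formula, $\rho_s(\phi_s(x))\det D\phi_s(x)$ does not depend on $s$. Since $\rho_{\pm\alpha}=m_{\pm\alpha}$, the map $\Phi^\alpha=\phi_{-\alpha}$ sends $m_\alpha\,dx$ to $m_{-\alpha}\,dx$. The last claim follows from Proposition~\ref{prop:gibbs}.
\end{proof}

\begin{remark}
The densities $\rho_s$ are suggested by the matrix models. There one can exchange $a_k$ and $a_{k+1}$ by gradually rotating the source in the plane of the $k$-th and $(k+1)$-st basis vectors. Averaging over the phases of the eigenvectors produces the Bessel factors $F$.
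\end{remark}

\section{Swap operators via one-sided jumps}\label{sec:jumps}

In this section we prove Theorem~\ref{thm:onesided}. We construct, for every $\beta$, the only possible candidate for a one-sided operator, and then determine its sign.

\subsection{Volterra operators}

Fix $c_1>\dots>c_k$ and a box $\mathcal B=\prod_i[c_i,b_i]$ whose sides are disjoint intervals. An operator $(Af)(x)=\int A(x,dy)f(y)$ on $\mathcal B$ is called \emph{Volterra} if $|A|(x,\cdot)$ is dominated by the image of $\chi$ under $z\mapsto x-z$, for some finite measure $\chi$ on $[0,\infty)^k$ with no atom at $0$. Such an operator is bounded on $L^1$ and on bounded functions. Its norm becomes less than $1$ if we use the weight $e^{-r|x|}$ with large $r$. Hence $(1-A)^{-1}=\sum_{n\ge0}A^n$ exists, and differs from the identity by a Volterra operator.

For $x,y\in\mathcal B$ define the kernel
\begin{equation*}
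\mathsf Q_\alpha(x,y)=e^{\alpha(|x|-|y|)}\bigl(\mathsf V(x)\mathsf V(y)\bigr)^{1-\theta}\prod_{i,j}|x_i-y_j|^{\theta-1}\prod_i\mathbf 1_{y_i<x_i},
\end{equation*}
and put $q_\alpha=\mathsf Q_\alpha(\cdot,c)\in L^1(\mathcal B)$. For $d\in\mathcal B$ we have
\begin{equation}\label{eq:Qm}
\mathsf Q_0(d,x)\,q_\alpha(x)=\zeta\,m_\alpha(x),\qquad\mathsf Q_\alpha(d,x)\,q_0(x)=\zeta\,m_{-\alpha}(x),
\end{equation}
with the same constant $\zeta=(\mathsf V(c)\mathsf V(d))^{1-\theta}e^{\alpha(|d|-|c|)/2}$.

\begin{lemma}\label{lem:Q}
We have $\mathsf Q_0\mathsf Q_\alpha=\mathsf Q_\alpha\mathsf Q_0$. On $L^1(\mathcal B)$ the operator $\mathsf Q_0$ is injective and has dense range.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:flow}, $\int m_\alpha=\int m_{-\alpha}$. Integrating \eqref{eq:Qm} in $x$, with $c$ replaced by an arbitrary point of $\mathcal B$, gives the commutation.

Write $\mathsf Q_0(x,y)=\psi(x,y)\prod_i(x_i-y_i)_+^{\theta-1}$, where $\psi$ is smooth and positive. Suppose that $\mathsf Q_0f=0$. Take an integer $n>\theta$, and apply the Riemann--Liouville integral of order $n-\theta$ in each variable. The kernel becomes $\tilde\psi(x,y)\prod_i(x_i-y_i)_+^{n-1}$ with $\tilde\psi$ smooth and positive, as the substitution $z_i=y_i+r_i(x_i-y_i)$ for the intermediate point shows. Now differentiate $n$ times in each variable, in the sense of distributions. We get $(n-1)!^k\,\tilde\psi(x,x)f(x)+(Af)(x)=0$ with $A$ Volterra, so $f=0$. The same argument, with the coordinates reflected, shows that the adjoint is injective. Thus the range is dense.
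\end{proof}

\subsection{The jump kernel}

Let $\mathsf I_i$ be integration in the $i$-th variable from $c_i$ to $x_i$. For $A\subset[k]=\{1,\ldots,k\}$ put
\begin{equation*}
\mathsf E_{ij}=\theta(1-\theta)\,\mathsf I_i\mathsf I_j\,(x_i-x_j)^{-2},\qquad\mathsf N_A=\sum_\pi\prod_{\{i,j\}\in\pi}(-\mathsf E_{ij}).
\end{equation*}
In $\mathsf E_{ij}$ the multiplication acts first. The sum is over all matchings $\pi$ of $A$, that is, sets of disjoint pairs, including the empty set. Operators in disjoint sets of variables commute, and $\mathsf N_A-1$ is Volterra. Define the Volterra operator
\begin{equation}\label{eq:G}
\mathsf G=\theta\sum_{i=1}^k\mathsf N_{[k]}^{-1}\,\mathsf N_{[k]\setminus i}\,\mathsf I_i.
\end{equation}
Its kernel $\mathsf G(x,dy)$ involves only points between $y$ and $x$, so it is compatible with passing to a smaller box.

\begin{lemma}\label{lem:G}
For all $\theta>0$ we have $\mathsf Gq_0=(|x|-|c|)\,q_0$.
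\end{lemma}

\begin{proof}
Write $\ell=|x|-|c|$ and $q=q_0$. We must show that
\begin{equation}\label{eq:want}
\mathsf N_{[k]}(\ell q)=\theta\sum_i\mathsf N_{[k]\setminus i}\,\mathsf I_i\,q.
\end{equation}
Both sides are $L^1$-valued analytic functions of $\theta$ for $\operatorname{Re}\theta>0$. So we may assume that $\theta>k+2$. Then $q$ is $C^k$ and vanishes with its derivatives on the faces $x_i=c_i$.

\emph{Step 1.} Consider the differential operators
\begin{equation*}
\mathsf D_A=\sum_\pi\prod_{\{i,j\}\in\pi}\frac{\theta(\theta-1)}{(x_i-x_j)^2}\prod_{l\in A\text{ unmatched}}\partial_l.
\end{equation*}
On the functions $q$ and $\ell q$ we have $\bigl(\prod_{i\in A}\mathsf I_i\bigr)\mathsf D_A=\mathsf N_A$. Also $\mathsf D_{[k]}(\ell q)=\ell\,\mathsf D_{[k]}q+\sum_i\mathsf D_{[k]\setminus i}\,q$. Hence \eqref{eq:want} follows, on applying $\mathsf I_1\cdots\mathsf I_k$, from
\begin{equation}\label{eq:want2}
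\ell\,\mathsf D_{[k]}q=(\theta-1)\sum_i\mathsf D_{[k]\setminus i}\,q.
\end{equation}

\emph{Step 2.} We have $\partial_i\log q=(\theta-1)h_i$, where
\begin{equation*}
h_i=\sum_j\frac1{x_i-c_j}-\sum_{j\ne i}\frac1{x_i-x_j},\qquad\partial_jh_i=-\frac1{(x_i-x_j)^2}\quad(j\ne i).
\end{equation*}
Derivatives of $\log q$ in three distinct variables vanish. So in $\mathsf D_Aq/q$ a pair $\{i,j\}$ receives the total weight $(\theta(\theta-1)-(\theta-1))(x_i-x_j)^{-2}$, and
\begin{equation*}
\mathsf D_Aq=(\theta-1)^{|A|}q\sum_\pi\prod_{\{i,j\}\in\pi}\frac1{(x_i-x_j)^2}\prod_{l\in A\text{ unmatched}}h_l=(\theta-1)^{|A|}q\,\det\mathsf L_A.
\end{equation*}
Here $\mathsf L_A$ is the principal submatrix of the matrix $\mathsf L$ with $\mathsf L_{ii}=h_i$ and $\mathsf L_{ij}=-1/(x_i-x_j)$. The last equality holds because the cycles on a given set of three or more indices cancel in the determinant. Indeed, inserting an index $l$ between consecutive indices $i,j$ of a cycle multiplies the product of the $1/(x_i-x_j)$ along the cycle by $\frac1{x_i-x_l}-\frac1{x_j-x_l}$, and these factors sum to zero over the places of insertion. Thus \eqref{eq:want2} says that
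\begin{equation}\label{eq:want3}
\operatorname{tr}\operatorname{adj}\mathsf L=\ell\det\mathsf L.
\end{equation}

\emph{Step 3.} Let $C(z)=\prod_j(z-c_j)$ and $\mathsf C_{ij}=C(x_i)/\bigl(P'(x_i)(x_i-c_j)\bigr)$. For $x$ inside $\mathcal B$ this is an invertible matrix, being a Cauchy matrix with rescaled rows. The residues of $C(z)/\bigl(P(z)(z-c_j)(z-x_i)\bigr)$ sum to zero, which reads
\begin{equation*}
\sum_{l\ne i}\frac{\mathsf C_{lj}}{x_l-x_i}+\mathsf C_{ij}\Bigl(h_i-\frac1{x_i-c_j}\Bigr)=0.
\end{equation*}
That is, $(\mathsf{LC})_{ij}=\mathsf C_{ij}/(x_i-c_j)$. Therefore
\begin{equation*}
\mathrm{diag}(x)\,\mathsf L-\mathsf L\,\mathsf C\,\mathrm{diag}(c)\,\mathsf C^{-1}=1.
\end{equation*}
Multiplying by $\operatorname{adj}\mathsf L$ and taking the trace gives \eqref{eq:want3}.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\theta\le1$ or $k=1$, the kernel $\mathsf G$ is nonnegative. If $\theta>1$ and $k\ge2$, then $\mathsf G(x,\Sigma_x)<0$ for all interior points $x$ close enough to $c$, where
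\begin{equation*}
\Sigma_x=\{y\in\mathcal B\colon y_1<x_1,\ y_2<x_2,\ y_l=x_l\text{ for }l\ge3\}.
\end{equation*}
\end{lemma}

\begin{proof}
For $k=1$ we have $\mathsf G=\theta\mathsf I_1$. In general, sorting matchings by the partner of $i$ gives $\mathsf N_A=\mathsf N_{A\setminus i}-\sum_{j\in A\setminus i}\mathsf N_{A\setminus\{i,j\}}\mathsf E_{ij}$. So the operators $\mathsf R_{A,i}=\mathsf N_A^{-1}\mathsf N_{A\setminus i}$ satisfy
\begin{equation*}
\mathsf R_{A,i}=\Bigl(1-\sum_{j\in A\setminus i}\mathsf R_{A\setminus i,j}\,\mathsf E_{ij}\Bigr)^{-1}.
\end{equation*}
If $\theta\le1$, then $\mathsf E_{ij}\ge0$. By induction on $|A|$ and the Neumann series, all $\mathsf R_{A,i}$ are nonnegative, and so is $\mathsf G$.

Let $\theta>1$ and $k\ge2$. Expand \eqref{eq:G} into words in the $\mathsf E_{ij}$ and $\mathsf I_i$. A word charges $\Sigma_x$ only if it integrates over both of the first two variables and no others. Therefore
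\begin{equation}\label{eq:neg}
\mathsf G(x,\Sigma_x)=\theta\sum_{n\ge1}\bigl(\mathsf E_{12}^n(\mathsf I_1+\mathsf I_2)1\bigr)(x).
\end{equation}
The first term is negative. The absolute value of the $n$-th term is at most $(\mathrm{const}\cdot(x_1-c_1)(x_2-c_2))^{n-1}$ times that of the first, so the sum is negative for $x$ close to $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:onesided}}

Let $\mathsf G_\alpha(x,dy)=e^{\alpha(|x|-|y|)}\mathsf G(x,dy)$. Define kernels $\mathsf g_\alpha$ by the linear equation
\begin{equation*}
\partial_\alpha\mathsf g_\alpha=\mathsf G_\alpha\mathsf g_\alpha,\qquad\mathsf g_0=1,
\end{equation*}
solved by iteration. By Lemma~\ref{lem:G}, $\partial_\alpha q_\alpha=\mathsf G_\alpha q_\alpha$, and so $\mathsf g_\alpha q_0=q_\alpha$. The same holds with $c$ replaced by any point of $\mathcal B$, whence $\mathsf g_\alpha\mathsf Q_0=\mathsf Q_\alpha$. By Lemma~\ref{lem:Q}, $\mathsf Q_0\mathsf g_\alpha\mathsf Q_0=\mathsf Q_0\mathsf Q_\alpha=\mathsf Q_\alpha\mathsf Q_0$. As $\mathsf Q_0$ has dense range, we obtain
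\begin{equation}\label{eq:Qg}
\mathsf Q_0\mathsf g_\alpha=\mathsf Q_\alpha.
\end{equation}

Let $K$ be a monotone Markov kernel which may depend on $c$ but not on $d$. By \eqref{eq:Qm}, it sends $m_\alpha$ to $m_{-\alpha}$ for almost all $d\in\mathcal B$ if and only if $\mathsf Q_0(q_\alpha Kf)=\mathsf Q_\alpha(q_0f)$ for all continuous $f$. By \eqref{eq:Qg} and the injectivity of $\mathsf Q_0$, this is equivalent to
\begin{equation}\label{eq:K}
K(x,dy)=\frac{\mathsf g_\alpha(x,dy)\,q_0(y)}{q_\alpha(x)}\qquad\text{for almost all }x.
\end{equation}
The boxes $\mathcal B$ with lower corner $c$ exhaust all admissible $d$, and \eqref{eq:K} does not depend on $b$. This proves uniqueness.

Let $\beta\le2$ or $k=1$. Then $\mathsf g_\alpha\ge0$ by Lemma~\ref{lem:sign}, and \eqref{eq:K} has total mass $1$ because $\mathsf g_\alpha q_0=q_\alpha$. So it is a one-sided swap operator. Differentiating \eqref{eq:K} in $\alpha$ gives $\partial_\alpha K=\mathcal LK$, where
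\begin{equation}\label{eq:generator}
(\mathcal Lf)(x)=\int\bigl(f(y)-f(x)\bigr)\,\frac{q_0(y)}{q_0(x)}\,\mathsf G(x,dy).
\end{equation}
The total rate is $|x|-|c|$ by Lemma~\ref{lem:G}.

Let $\beta>2$ and $k\ge2$, and suppose that a one-sided swap operator exists for some $\alpha>0$. By dilation, one exists for every $\alpha>0$. Then \eqref{eq:K} forces $\mathsf g_\alpha(x,\cdot)\ge0$ for almost all $(c,x)$. On the other hand, $\mathsf g_\alpha=1+\alpha\mathsf G+O(\alpha^2)$ in total variation, locally uniformly in $(c,x)$. Since \eqref{eq:neg} is continuous in $(c,x)$, Lemma~\ref{lem:sign} shows that for small $\alpha$ we have $\mathsf g_\alpha(x,\Sigma_x)<0$ on a nonempty open set of $(c,x)$. This is a contradiction. \qed

\begin{remark}
For $\beta=2$ we have $\mathsf E_{ij}=0$, $\mathsf G=\sum_i\mathsf I_i$ and $q_0=1$. Each particle then jumps independently at rate $x_i-c_i$ to a uniform point of $(c_i,x_i)$, and after time $\alpha$ this gives \eqref{eq:PT}. For $\beta<2$ several particles can jump at once.
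\end{remark}

\section{Reflected Brownian motions}\label{sec:BM}

In this section we prove Theorem~\ref{thm:BM} by a diffusive limit of a lattice coupling.

\subsection{Lattice coupling}

Take rates $p_1>p_k>0$ for $k\ge2$, and put $r_k=p_{k+1}/p_1$. Consider integer particles $x_1\ge x'_1\ge x_2\ge x'_2\ge\cdots$, all started at $0$, which attempt to jump by $+1$ as follows.
\begin{itemize}
\item If $x'_k<x_k$, then $x_k$ attempts at rate $p_1$ and, independently, $x'_k$ attempts at rate $p_{k+1}$.
\item If $x'_k=x_k$, then both attempt together at rate $p_{k+1}$, and $x_k$ alone attempts at rate $p_1-p_{k+1}$.
\item An attempt of $x_k$ or $x'_k$ is suppressed if that particle is at the position of $x'_{k-1}$ (with $x'_0=+\infty$).
\end{itemize}
The particles $x_1,x_1',\ldots,x_n',x_{n+1}$ form a Markov chain with bounded rates. Define
\begin{equation*}
\Lambda(x,x')=\prod_{k=1}^nr_k^{\,x'_k-x_{k+1}}(1-r_k)^{\mathbf 1_{x'_k<x_k}},\qquad x_{k+1}\le x'_k\le x_k.
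\end{equation*}
This is the law of $x'_k=x_{k+1}+\gamma_k\wedge(x_k-x_{k+1})$, where the $\gamma_k$ are independent and $\mathbb P(\gamma_k\ge j)=r_k^j$.

\begin{lemma}[cf.\ \cite{PS2}]\label{lem:lattice}
In its own filtration, $x$ is the Markov chain in which $x_k$ jumps by $+1$ at rate $p_k\mathbf 1_{x_k<x_{k-1}}$, where $x_0=+\infty$. Given $x|_{[0,t]}$, the law of $x'(t)$ is $\Lambda(x(t),\cdot)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the generator of the claimed chain, and $\tilde{\mathcal A}$ that of the pair. View $\Lambda$ as a kernel from $x$ to $(x,x')$. By the criterion of Rogers and Pitman \cite{RP}, both claims follow from the intertwining $\Lambda e^{t\tilde{\mathcal A}}=e^{t\mathcal A}\Lambda$ and from the fact that the pair starts from $\Lambda(0,\cdot)$. The generators are bounded, so it is enough to check $\Lambda\tilde{\mathcal A}=\mathcal A\Lambda$.

Consider a target state $(x+e_k,x')$. If $x'_k<x_k$, it is reached from $(x,x')$ at rate $p_1$. If $x'_k=x_k$, it is reached from $(x,x')$ at rate $p_1(1-r_k)$. If $x'_k=x_k+1$, it is reached from $(x,x'-e_k)$ at rate $p_1r_k$. In each case the rate times the $k$-th factor of $\Lambda$ at the source equals $p_1$ times the $k$-th factor at the target. (For $k=n+1$ the rate is $p_1$ and there is no such factor.) For $k\ge2$, the $(k-1)$-st factor at the source is $r_{k-1}$ times that at the target, and $p_1r_{k-1}=p_k$. So the total is $p_k\Lambda(x+e_k,x')$, as required.

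Now consider a target state $(x,x')$. After division by $\Lambda(x,x')$, the inflow from the states $(x,x'-e_k)$ and the outflow are, respectively,
\begin{equation*}
\sum_{k=1}^n\mathbf 1_{x_{k+1}<x'_k}\bigl(p_1-p_{k+1}\mathbf 1_{x'_k=x_k}\bigr),\qquad
p_1+\sum_{k=1}^n\bigl(p_1\mathbf 1_{x_{k+1}<x'_k}+p_{k+1}\mathbf 1_{x'_k<x_k}\bigr).
\end{equation*}
Their difference is $-p_1-\sum_kp_{k+1}\mathbf 1_{x_{k+1}<x_k}=\mathcal A(x,x)$.
\end{proof}

\subsection{Diffusive limit}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Take $p_k=\varepsilon^{-2}+\varepsilon^{-1}\max(a_k,-\varepsilon^{-1}/2)$. The truncation only keeps the rates positive; for small $\varepsilon$ we have $p_1>p_k$ for all $k\geq2$, and for each fixed $k$ the truncation is eventually inactive.

Let $J_k$ and $J'_k$ count the attempts of $x_k$ and $x'_k$. In the joint filtration they are Poisson processes of rates $p_1$ and $p_{k+1}$. They jump together at rate $p_{k+1}\mathbf 1_{x_k=x'_k}$, and processes with different indices never jump together. Moreover, $x_k=\Gamma_{x'_{k-1}}(J_k)$ and $x'_k=\Gamma_{x'_{k-1}}(J'_k)$.

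Apply the rescaling $f(t)\mapsto\varepsilon f(t)-t/\varepsilon$ to $x,x',J,J'$, and call the results $X^\varepsilon,X'^\varepsilon,B^\varepsilon,B'^\varepsilon$. This preserves the reflection identities. Put $A^\varepsilon_k(t)=\int_0^t\mathbf 1_{x_k(s)=x'_k(s)}\,ds$. Each $B^\varepsilon_k$ and $B'^\varepsilon_k$ converges in law to a Brownian motion, $\Gamma$ is Lipschitz in the uniform norm on bounded intervals, and $A^\varepsilon_k$ is $1$-Lipschitz. So the whole family is tight, with continuous limits. Let $(X,X',B,B',A)$ be a subsequential limit in law. The ordering (1) and the reflection identities in (3) pass to the limit.

The compensated processes $B^\varepsilon_k,B'^\varepsilon_k$ are martingales with fourth moments bounded uniformly in $\varepsilon$. Their predictable covariation is $\varepsilon^2p_{k+1}A^\varepsilon_k$, and it is zero for different indices. Hence, in the filtration of the limit, $B_k$ and $B'_k$ are Brownian motions with drifts $a_1$ and $a_{k+1}$, with $\langle B_k,B'_k\rangle=A_k$ and zero covariations between different indices. In particular the $B'_k$ are independent, so $X'$ is the reflected system with drifts $(a_2,a_3,\ldots)$.

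By Lemma~\ref{lem:lattice}, $x$ has the law of the iterated reflection of independent Poisson processes with rates $p_k$. Therefore $X$ is the reflected system with drifts $(a_1,a_2,\ldots)$.

Next, $\varepsilon\gamma_k$ converges in law to $\mathscr E_{\alpha_k}$. Test the conditional law in Lemma~\ref{lem:lattice} against a bounded continuous function of finitely many coordinates of $X^\varepsilon|_{[0,t]}$ and $X'^\varepsilon(t)$, and pass to the limit. This gives (2).

It remains to identify $A_k$. The identity $\int_0^t|X^\varepsilon_k-X'^\varepsilon_k|\,dA^\varepsilon_k=0$ passes to the limit, so $dA_k\le\mathbf 1_{X_k=X'_k}\,dt$. By Lemma~\ref{lem:lattice} and (2),
\begin{equation*}
\begin{split}
\mathbb EA_k(t)&=\lim_{\varepsilon}\int_0^t\mathbb E\,r_k^{\,x_k(s)-x_{k+1}(s)}\,ds=\int_0^t\mathbb E\,e^{-\alpha_k(X_k(s)-X_{k+1}(s))}\,ds\\
&=\int_0^t\mathbb P\bigl(X_k(s)=X'_k(s)\bigr)\,ds.
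\end{split}
\end{equation*}
So the inequality is almost surely an equality, and (3) follows.
\end{proof}

\section{Unperturbed case}\label{sec:limit}

In this section we prove Theorem~\ref{thm:limit}, and then treat general $\beta$.

\subsection{Graphical construction}

Let $\Pi_k$, $k\ge1$, be independent Poisson processes on $\mathbb R\times(0,\infty)$ with intensities $k\,dx\,d\tau$. To \emph{use} a point $(x,\tau)\in\Pi_k$ means to move $\lambda^k_i$ to $x$ if $c^k_i<x<\lambda^k_i$ for some $i$, and to do nothing otherwise. The \emph{left neighbours} of the site $(k,i)$ are $(k+1,i+1)$ and, if $i<k$, also $(k-1,i)$. We consider three kinds of evolutions.
\begin{itemize}
\item A \emph{solution} is a path $\lambda(\tau)\in\mathcal X$ whose coordinates are right-continuous step functions, and which changes exactly by using each point at its own time. This is the meaning of the dynamics in Theorem~\ref{thm:limit}.
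\item In the \emph{$\alpha$-evolution}, the $m$-th step uses the points with $(m-1)\alpha<\tau\le m\alpha$, first those of $\Pi_1$, then those of $\Pi_2$, and so on. In this step $\lambda^k_i$ moves to the leftmost of these points in $(c^k_i,\lambda^k_i)$, if there is one. So each step is the sweep $\mathbb S^\alpha$. Its state at time $\tau$ is the one after $\lfloor\tau/\alpha\rfloor$ steps.
\item The \emph{$N$-truncations} use the points in one of these two orders, but ignore $\Pi_k$ for $k\ge N$. They are well-defined, since only finitely many points matter in bounded time.
\end{itemize}

Fix $T>0$ and put $\delta=1/(500T)$. A \emph{chain} from level $k_0$ to level $k_n$ consists of levels $k_0,\ldots,k_n$ with $k_j=k_{j-1}\pm1$, and points $(x_j,\tau_j)\in\Pi_{k_j}$, $1\le j\le n$, with $x_1<\dots<x_n$ and $\tau_j\le T$. Call $j$ an ascent or a descent according to the sign. We also require the times $\tau_j$ to increase along the descents.

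\begin{lemma}\label{lem:chain}
Almost surely, for every $R\ge0$ there is $L_0(R)$ such that for $L\ge L_0(R)$ no chain with at most $R$ ascents and with all $|x_j|\le\delta L$ goes from level $L$ to a level $\le L/2$.
\end{lemma}

\begin{proof}
Let $L\ge2R$. Such a chain has length $n\ge L/2$ and stays at levels $\le2L$. There are at most $2^n$ sequences of levels, and the admissible times have volume at most $T^n/(n-R)!\le T^nn^R/n!$. Since $n!\ge(L/2e)^n$, the expected number of chains is at most
\begin{equation*}
\sum_{n\ge L/2}2^n(2L)^n\,\frac{(2\delta L)^n}{n!}\,\frac{T^nn^R}{n!}\le\sum_{n\ge L/2}n^R(32e^2\delta T)^n\le\sum_{n\ge L/2}n^R2^{-n}.
\end{equation*}
This is summable in $L$, and the Borel--Cantelli lemma applies.
\end{proof}

From now on we work on the event of Lemma~\ref{lem:chain}, which does not depend on the initial array or on $\alpha$. In every evolution, a sequence of points with increasing $x_j$, at adjacent levels and used one after another, automatically satisfies the condition on the times. In the $\alpha$-evolution this is because a descent must wait for a later step.

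\begin{lemma}\label{lem:apriori}
Let $0<\epsilon\le\delta$, and assume that $\lambda^L_L(0)\ge-\epsilon L$ for all $L\ge L_1$. Then in every $\alpha$-evolution and every truncation, $\lambda^K_K(T)\ge-2\epsilon K$ for all $K\ge L_0(0)\vee L_1$.
\end{lemma}

\begin{proof}
If $\lambda^K_K$ has moved, consider its last move. At that moment $\lambda^{K+1}_{K+1}$ was further to the left. If it had moved before, consider its last earlier move, and so on. This stops at a level $L\ge K$ whose leftmost particle had not moved, either because of the truncation or because each stage goes to an earlier step. We obtain a chain without ascents from level $L$ to level $K$, lying between $\lambda^L_L(0)$ and $\lambda^K_K(T)\ge\lambda^L_L(0)$. If $\lambda^K_K(T)<-2\epsilon K$, then $L>2K$ and the chain lies in $[-\delta L,0]$. This contradicts Lemma~\ref{lem:chain}.
\end{proof}

\begin{lemma}\label{lem:local}
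Let $\sigma=(k,i)$ be a site. Let $\lambda,\mu$ be two evolutions which start from the same array and use all the points of $\Pi_1,\ldots,\Pi_{N-1}$ in the same order. Assume that
\begin{equation*}
N\ge L_0(k)\vee2k,\qquad\lambda_\sigma(0)\le\delta N,\qquad\lambda^N_N(T)\wedge\mu^N_N(T)\ge-\delta N.
\end{equation*}
Then $\lambda_\sigma=\mu_\sigma$ up to time $T$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_\sigma<\mu_\sigma$ at some moment. Then $\lambda_\sigma$ has moved; let $(x,\tau)$ be the point which caused its last move. This point did not move $\mu_\sigma$, although $\mu_\sigma>x$. So when it was used, some left neighbour $\sigma'$ of $\sigma$ satisfied $\lambda_{\sigma'}<x\le\mu_{\sigma'}$. Repeat the argument with $\sigma'$, and continue as long as the level is less than $N$.

The difference $k-i\ge0$ is unchanged on passing to $(k+1,i+1)$, and drops by one on passing to $(k-1,i)$. Hence the second option occurs fewer than $k$ times, and we reach level $N$. Read forwards, the points form a chain from level $N$ to level $k$ with at most $k$ ascents, lying in $[\lambda^N_N(T),\lambda_\sigma(0)]$. This contradicts Lemma~\ref{lem:chain}. The case $\mu_\sigma<\lambda_\sigma$ is symmetric.
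\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

Let $\lambda(0)\in\mathcal X$. By Lemmas~\ref{lem:apriori} and~\ref{lem:local}, at any given site the $N$-truncations in time order agree on $[0,T]$ for all large $N$. Their limit obeys the rule for using points, because this rule is local. It stays in $\mathcal X$ by Lemma~\ref{lem:apriori} with arbitrarily small $\epsilon$. So it is a solution. Any two solutions coincide by Lemma~\ref{lem:local}. Taking all integer $T$, we get existence and uniqueness for all initial arrays on a single almost sure event. The Markov property follows from uniqueness and the independence of the Poisson points in disjoint time intervals.

Now start the $\alpha$-evolution $\lambda^\alpha$ from any array satisfying
\begin{equation}\label{eq:init}
|(\lambda^\alpha)^L_i(0)-\lambda^L_i(0)|\le t\alpha L\qquad\text{for all }i\le L,
\end{equation}
for example from $\lambda(0)$ itself. Fix a site $\sigma$ and $\tau<T$. For all small $\alpha$, Lemma~\ref{lem:apriori} applies with $\epsilon=\delta/2$ and with $L_1$ independent of $\alpha$. By Lemma~\ref{lem:local} there is $N$, also independent of small $\alpha$, such that $\lambda$ and $\lambda^\alpha$ agree at $\sigma$ with their $N$-truncations.

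These truncations involve a finite set of points which can be chosen independently of $\alpha$. Almost surely the times of these points are distinct and differ from $\tau$, and their positions differ from the coordinates of $\lambda(0)$. So for small $\alpha$ the points fall into different steps, are used in time order, and cause the same moves in both truncations. Thus $\lambda^\alpha_\sigma(\tau)\to\lambda_\sigma(\tau)$ almost surely, which proves the convergence of the kernels.

Finally, let $\lambda(0)$ be the corners array of an infinite GUE matrix $H$ with variance $t$, independent of the $\Pi_k$. It lies in $\mathcal X$ almost surely, since the $L\times L$ corner has norm $O(\sqrt L)$. Let $\lambda^\alpha(0)$ be the corners array of $H+t\,\mathrm{diag}(0,-\alpha,-2\alpha,\ldots)$. Weyl's inequality gives \eqref{eq:init}. The operator $\mathbb S^\alpha$ commutes with translations, so by Theorem~\ref{thm:shift} the array $\lambda^\alpha(\tau)$ has the law of $\lambda^\alpha(0)-t\alpha\lfloor\tau/\alpha\rfloor$. Letting $\alpha\searrow0$, we see that $\lambda(\tau)$ has the law of $\lambda(0)-t\tau$. \qed

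\subsection{General $\beta$}

Let $P_k(z)=\prod_j(z-\lambda^k_j)$ and $P_0=1$, so that at level $k$ we have $U=P_{k-1}P_{k+1}$.

\begin{proposition}\label{prop:ode}
Let $\beta>0$. Let $\lambda^\alpha(\tau)$ be obtained from $\mathbf M_{(0,-\alpha,-2\alpha,\ldots)}$ by $\lfloor\tau/\alpha\rfloor$ sweeps by the maps $\Phi^{k\alpha}$. As $\alpha\searrow0$ these processes are tight. Every limit point has locally Lipschitz coordinates, satisfies
\begin{equation*}
\frac{d\lambda^k_i}{d\tau}=\frac{2k}\beta\,\frac{P_{k-1}(\lambda^k_i)P_{k+1}(\lambda^k_i)}{P_k'(\lambda^k_i)^2}\qquad\text{for almost all }\tau,
\end{equation*}
and at each time $\tau$ is distributed as the translate of $\mathbf M_{\mathbf 0}$ by $-t\tau$.
\end{proposition}

\begin{proof}
The one-time laws converge as claimed, by Theorem~\ref{thm:shift} and \eqref{eq:rec}. By monotonicity, up to time $T$ the first $k+1$ levels stay in an interval of length $D=(\lambda^\alpha)^{k+1}_1(0)-(\lambda^\alpha)^{k+1}_{k+1}(T)$, and $D$ is tight.

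By interlacing, the residues of $\prod_j(z-c_j)/P(z)$ are positive, and their sum is $|x|-|c|\le D$. The same holds for $-\prod_j(z-d_j)/P(z)$, with sum $|d|-|x|$. Since $v_i$ is the product of the two residues at $x_i$, we get $v_i\le D^2$. Also $F'/F\le1/\theta$ on $[0,\infty)$, with equality at $0$. By \eqref{eq:flow}, a sweep therefore moves $\lambda^k_i$ by at most $k\alpha D^2/\theta$. This gives tightness and Lipschitz limits.

By the Skorokhod representation we may assume locally uniform convergence along a subsequence. By Fubini's theorem, the entries of level $k$ in the limit are distinct for almost all $\tau$, and $v_i$ is continuous at such arrays. At these times, the displacement of $\lambda^k_i$ in the current sweep, divided by $\alpha$, converges to $-kv_i/\theta$. Dominated convergence gives the equation.
\end{proof}

\end{document}
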